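# An elementary proof of the Duse–Rosén coercive, Morrey and square function estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duse and Rosén proved a Weitzenböck identity for pairs of constant coefficient first order operators, and deduced coercive, Morrey and square function estimates on $C^2$ domains. We give a short, self-contained proof of all these results under the original hypotheses. The main point is that the square function estimate, previously obtained from the $T1$ theorem, follows from Green's formula, Caccioppoli's inequality and the operator monotonicity of the square root. The Weitzenböck identity reduces to a classical identity for one vector field. The coercive estimate reduces to the existence of an eigenvector.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain with outer unit normal $\nu$. Let $N\in C^1(\mathbb R^n,\mathbb R^n)$ extend $\nu$, and put $\lambda(x)=\operatorname{dist}(x,\partial\Omega)$.

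Functions take values in finite-dimensional real or complex inner product spaces. We write $\langle\cdot,\cdot\rangle$ for the real part of the inner product. The resulting real inner products of $L^2(\Omega)$ and $H^1(\Omega)=W^{1,2}(\Omega)$ are $(\cdot,\cdot)$ and $(\cdot,\cdot)_1$, with norms $\|\cdot\|$ and $\|\cdot\|_1$. The norm of $L^2(\partial\Omega)$ is $\|\cdot\|_\partial$. Constants implicit in $\lesssim$ depend only on the domain and the operators.

For a constant coefficient operator $P=\sum_jP_j\partial_j$, write
$$P(\zeta)=\sum_j\zeta_jP_j,\qquad P^*=-\sum_jP_j^*\partial_j .$$
We call $P$ *elliptic* if $P(\xi)$ is injective for all $\xi\in\mathbb R^n\setminus\{0\}$. We call it *$\mathbb C$-elliptic* if $P(\zeta)$ is injective for all $\zeta\in\mathbb C^n\setminus\{0\}$, real spaces being complexified first.

Fix two such operators $A$ and $B$, with $A_j:F\to G$ and $B_j:F\to E$. Write $Du=(\partial_1u,\dots,\partial_nu)$ and
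$$Q(u)=\|Au\|^2+\|Bu\|^2 .$$
The *Laplace coefficients* are the self-adjoint map $M$ on $F^n$ given by $(MX)_i=\sum_j(A_i^*A_j+B_j^*B_i)X_j$. Thus
$$\langle Du,MDu\rangle=|Au|^2+\sum_{i,j}\langle B_j\partial_iu,B_i\partial_ju\rangle. \tag{1}$$
The *Levi form* at $x\in\partial\Omega$ is
$$L_x(a)=\sum_{i,j}\partial_jN_i(x)\,\langle B_ja,B_ia\rangle,\qquad a\in F.$$
The domain is *strongly $B$-pseudoconvex* if $L_x$ is positive definite on $\ker B(\nu(x))$ for every $x\in\partial\Omega$.

**Theorem** (Duse–Rosén [DR, Theorems 1–3]). *The following hold for all $u\in C^1(\overline\Omega,F)$ with $B(\nu)u=0$ on $\partial\Omega$.*

**(a)** *For any $A$ and $B$,*
$$Q(u)=(Du,MDu)+\int_{\partial\Omega}L_x(u(x))\,d\sigma(x). \tag{2}$$

**(b)** *If $M\ge0$ and the operator $\sqrt M\,D$ is $\mathbb C$-elliptic, then*
$$\|u\|_1^2\lesssim Q(u)+\|u\|^2. \tag{3}$$

**(c)** *If $M\ge0$ and $\Omega$ is strongly $B$-pseudoconvex, then*
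$$\|u\|_\partial^2\lesssim Q(u). \tag{4}$$
*If in addition the operator $u\mapsto(Au,Bu)$ is elliptic, then*
$$\int_\Omega\lambda\,|Du|^2\,dx\lesssim Q(u). \tag{5}$$

In the arXiv version of [DR], the left side of (5) carries an exponent $1/2$ and the right side does not. Replacing $u$ by $tu$ shows that this is a misprint. The estimate proved there is (5).

### 1.2. Previous proofs

The proof of (5) in [DR] is the only one I know of in this generality. It represents $u$ by a Cauchy–Pompeiu formula, localizes to graph domains, verifies size, smoothness and cancellation conditions for a kernel, and applies the $T1$ theorem for square functions [CJ]. Area integral estimates for elliptic systems on Lipschitz domains are in [DKPV]. The use of (4) as a source of subelliptic estimates for general systems goes back to Kohn and Nirenberg [KN].

Part (b) rests on the Aronszajn–Nečas–Smith inequality [Ar, Ne, Sm]. The proof in [DR] follows Smith. It uses minors, cofactors and Hilbert's Nullstellensatz, and then quotes Lions' lemma or a Calderón–Zygmund argument for the analytic step. Diening and Gmeineder [DG] prove that inequality in $L^p$ on John domains, using representation formulas and a decomposition along chains of balls. Agmon [Ag] and de Figueiredo [dF] give general coerciveness criteria in terms of ordinary differential equations on a half-line. Sweeney [Sw] treats elliptic complexes.

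### 1.3. What is new

The theorem is due to Duse and Rosén. The contribution here is its proof.

1. **The square function estimate (§3).** We compare the form $\int\lambda|Du|^2$ with the form $\|u\|_\partial^2$ by comparing the *squares* of operators on $H^1(\Omega)$. The argument is global. It uses no fundamental solution, kernel estimate, $T1$ theorem, boundary chart, fractional Sobolev space or boundary regularity theory. To my knowledge this proof is new.

2. **The Weitzenböck identity (§2).** We observe that $A$ plays no role, and that (2) is a sum of copies of the classical identity for tangential vector fields [Gr, §3.1.1]. This also removes the need for an approximation that preserves the boundary condition.

3. **The coercive estimate (§4).** We prove the required Aronszajn–Nečas–Smith inequality in full, without the Nullstellensatz, Lions' lemma or singular integrals. The reduction to one variable is classical, and I claim no novelty for it. The shortcut is to work on a bounded interval instead of a half-line. There, compactness and one eigenvector suffice.

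Several ideas are borrowed. Lemma 1 is the square root case of the Löwner–Heinz inequality [Lö, He]. Combining an energy estimate with a dual estimate to reach the midpoint is in the spirit of Lions and Magenes [LM]. Estimating boundary potentials through the adjoint of the trace map follows Costabel [Co]. The operator $K$ of §3 is used for harmonic functions in [TCT]. The eigenvector argument of §4 is the one behind the Hautus test in control theory [Ha].

We use only textbook analysis: the divergence theorem, Plancherel's theorem, Arzelà–Ascoli, uniqueness for linear ODEs, elementary Hilbert space theory, and the density of $C^\infty(\overline\Omega)$ in $C^1(\overline\Omega)$ and in $H^1(\Omega)$. In particular, Green's formula and the trace inequality
$$\|u\|_\partial^2=\int_\Omega\operatorname{div}(|u|^2N)\,dx\lesssim\|u\|\,\|u\|_1 \tag{6}$$
hold on $H^1(\Omega)$ by density.

## 2. The Weitzenböck identity and the Morrey inequality

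**Proof of (2).** For a real vector field $V\in C^2(\overline\Omega,\mathbb R^n)$,
$$\operatorname{div}\big(V\operatorname{div}V-(V\cdot\nabla)V\big)=(\operatorname{div}V)^2-\sum_{i,j}\partial_iV_j\,\partial_jV_i .$$
Hence
$$\int_\Omega\Big((\operatorname{div}V)^2-\sum_{i,j}\partial_iV_j\,\partial_jV_i\Big)dx=\int_{\partial\Omega}\Big((V\cdot\nu)\operatorname{div}V-\nu\cdot(V\cdot\nabla)V\Big)d\sigma .$$
Only first derivatives occur here, so the formula extends to all $V\in C^1(\overline\Omega,\mathbb R^n)$.

Suppose that $V\cdot N=0$ on $\partial\Omega$. Then $V$ is tangential, so we may differentiate this relation along $V$. This gives $-\nu\cdot(V\cdot\nabla)V=V\cdot(V\cdot\nabla)N$. The boundary integrand is therefore $\sum_{i,j}(\partial_jN_i)V_jV_i$.

For $e\in E$, take $V_j=\langle B_ju,e\rangle$. Then $V\cdot\nu=\langle B(\nu)u,e\rangle=0$ on $\partial\Omega$. Summing over $e$ in an orthonormal basis of $E$, regarded as a real space, we get
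$$\int_\Omega\Big(|Bu|^2-\sum_{i,j}\langle B_j\partial_iu,B_i\partial_ju\rangle\Big)dx=\int_{\partial\Omega}L_x(u(x))\,d\sigma(x).$$
By (1), the left side is $Q(u)-(Du,MDu)$. ∎

**Proof of (4).** The continuous function $(x,a)\mapsto L_x(a)$ is positive on the compact set
$$\{(x,a):\ x\in\partial\Omega,\ |a|=1,\ B(\nu(x))a=0\}.$$
So $L_x(u(x))\ge c|u(x)|^2$ on $\partial\Omega$ for a fixed $c>0$. Since $M\ge0$, (2) gives $Q(u)\ge c\|u\|_\partial^2$. ∎

## 3. The square function estimate

**Lemma 1.** *Let $K\ge0$ be a bounded self-adjoint operator on a real Hilbert space $\mathcal H$. Let $s$ be a symmetric bilinear form with*
$$|s(u,v)|\le\|Ku\|_{\mathcal H}\,\|v\|_{\mathcal H}\qquad\text{for all }u,v\in\mathcal H.$$
*Then $s(u,u)\le(Ku,u)_{\mathcal H}$ for all $u\in\mathcal H$.*

*Proof.* We drop the subscript $\mathcal H$. Write $s(u,v)=(Su,v)$, where $S$ is bounded and self-adjoint and $\|Su\|\le\|Ku\|$. Suppose that
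$$m=\sup_{\|v\|=1}((S-K)v,v)>0.$$
Then $W=K+m-S\ge0$, and there are unit vectors $v_k$ with $(Wv_k,v_k)\to0$. Since $\|Wv\|^2\le\|W\|\,(Wv,v)$, we have $Wv_k\to0$. Therefore
$$\|Sv_k\|^2=\|Kv_k+mv_k\|^2+o(1)\ge\|Kv_k\|^2+m^2+o(1),$$
a contradiction. ∎

**Proposition 2.** *If $P$ is elliptic, then for all $u\in H^1(\Omega)$,*
$$\int_\Omega\lambda\,|Du|^2\,dx\lesssim\|Pu\|^2+\|u\|_\partial^2 .$$

*Proof.* After complexifying and dilating, we may assume that the spaces are complex and that $\overline\Omega\subset(-\pi,\pi)^n$. By (6) there is a bounded self-adjoint operator $K\ge0$ on $H^1(\Omega)$ with
$$(Ku,v)_1=\int_{\partial\Omega}\langle u,v\rangle\,d\sigma\qquad\text{for all }u,v\in H^1(\Omega).$$

*Step 1: splitting $u$.* The functions $e^{i\xi\cdot x}$ with $\xi\in(\mathbb Z+\frac12)^n$ form an orthogonal basis of $L^2((-\pi,\pi)^n)$. The shift by $\frac12$ avoids the frequency $\xi=0$. Extend $f\in L^2(\Omega)$ by zero, expand it as $\sum_\xi f_\xi e^{i\xi\cdot x}$, and define on $\Omega$
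$$Rf=\sum_\xi r(\xi)f_\xi\,e^{i\xi\cdot x},\qquad r(\xi)=-i\big(P(\xi)^*P(\xi)\big)^{-1}P(\xi)^* .$$
The $L^2(\Omega)$-adjoint $R^*$ is given by the same formula with $r(\xi)^*$ in place of $r(\xi)$.

Ellipticity and homogeneity give $|r(\xi)|\lesssim|\xi|^{-1}$. So both $R$ and $R^*$ are bounded from $L^2(\Omega)$ to $H^1(\Omega)$. Termwise differentiation gives, as distributions in $\Omega$,
$$P^*R^*f=f,\qquad P^*PRf=P^*f .$$
Put
$$Tu=u-RPu .$$
Then $T$ is bounded on $H^1(\Omega)$, and $P^*PTu=0$ in $\Omega$.

*Step 2: Green's formula.* Let $f\in L^2(\Omega)$ and $w=R^*f$. Since $P^*w=f$,
$$(Tu,f)=(u,P^*w)-(Pu,w)=-\int_{\partial\Omega}\langle P(\nu)u,w\rangle\,d\sigma=-\big(Ku,\,P(N)^*w\big)_1 .$$
Because $N$ is $C^1$, we have $\|P(N)^*w\|_1\lesssim\|w\|_1\lesssim\|f\|$. Hence
$$\|Tu\|\lesssim\|Ku\|_1. \tag{7}$$
In particular, if $v\in H^1_0(\Omega)$, then $Kv=0$ and so $v=RPv$. Thus
$$\|v\|_1\lesssim\|Pv\|\qquad\text{for }v\in H^1_0(\Omega). \tag{8}$$

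*Step 3: Caccioppoli's inequality.* Let $h=Tu$. The function $\lambda$ is $1$-Lipschitz and vanishes on $\partial\Omega$, so $\lambda h$ and $\lambda^2h$ belong to $H^1_0(\Omega)$. By the product rule, almost everywhere,
$$|P(\lambda h)|^2=\langle Ph,P(\lambda^2h)\rangle+|P(\nabla\lambda)h|^2 ,$$
where $P(\nabla\lambda)$ is the symbol evaluated at $\nabla\lambda$. The first term on the right has integral zero, because $P^*Ph=0$. So $\|P(\lambda h)\|\lesssim\|h\|$. Using (8) and then (7), we obtain
$$\|\lambda\,Dh\|\le\|D(\lambda h)\|+\|h\|\lesssim\|h\|\lesssim\|Ku\|_1. \tag{9}$$

*Step 4: taking the square root.* Consider the symmetric form on $H^1(\Omega)$
$$s(u,v)=\int_\Omega\lambda\,\langle DTu,DTv\rangle\,dx .$$
Put the whole weight on the first factor. By (9) and the boundedness of $T$,
$$|s(u,v)|\le\|\lambda\,DTu\|\,\|DTv\|\le C\|Ku\|_1\|v\|_1 .$$
Lemma 1, applied to $s/C$, gives
$$\int_\Omega\lambda\,|DTu|^2\,dx\le C(Ku,u)_1=C\|u\|_\partial^2 .$$
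Finally, $u=Tu+RPu$, the weight $\lambda$ is bounded, and $\|RPu\|_1\lesssim\|Pu\|$. The proposition follows. ∎

**Proof of (5).** Apply Proposition 2 to $Pu=(Au,Bu)$, for which $\|Pu\|^2=Q(u)$. Then use (4). ∎

**Remark.** Duse and Rosén also deduce the subelliptic $H^{1/2}$ estimate, by quoting an inequality of Fabes. It follows directly from the argument above. Let $\mathcal E$ be the usual reflection extension from $\Omega$ to $\mathbb R^n$, which is bounded on both $L^2$ and $H^1$. In Step 4 take instead
$$s(u,v)=\big(\mathcal ETu,\,(1-\Delta)^{1/2}\mathcal ETv\big)_{L^2(\mathbb R^n)}.$$
This form is symmetric, and (7) gives $|s(u,v)|\lesssim\|Tu\|\,\|Tv\|_1\lesssim\|Ku\|_1\|v\|_1$. By Lemma 1, $\|Tu\|_{H^{1/2}(\Omega)}\lesssim\|u\|_\partial$. Hence
$$\|u\|_{H^{1/2}(\Omega)}\lesssim\|Pu\|+\|u\|_\partial .$$
Under the hypotheses of (5), this gives $\|u\|^2_{H^{1/2}(\Omega)}\lesssim Q(u)$.

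## 4. The coercive estimate

**Proposition 3** (Aronszajn–Nečas–Smith). *If $P$ is $\mathbb C$-elliptic, then for all $u\in C^1(\overline\Omega)$,*
$$\|Du\|\lesssim\|Pu\|+\|u\| .$$

*Proof.* We may assume that the spaces are complex. The map $P_n=P(0,\dots,0,1)$ is injective. This settles the case $n=1$, so let $n\ge2$. For $\xi\in\mathbb R^{n-1}$ put
$$\ell_\xi=P_n\frac{d}{dt}+iP(\xi,0).$$

*Step 1: an interval.* We claim that
$$\|v\|_{L^2(0,1)}\le C\|\ell_\xi v\|_{L^2(0,1)}\qquad\text{for all }|\xi|=1,\ v\in H^1(0,1). \tag{10}$$
If not, there are unit vectors $\xi_k\to\xi$ and functions $v_k$ with $\|v_k\|_{L^2(0,1)}=1$ and $\ell_{\xi_k}v_k\to0$ in $L^2(0,1)$. Since $P_n$ is injective, $(v_k)$ is bounded in $H^1(0,1)$. A subsequence converges weakly in $H^1(0,1)$ and, by Arzelà–Ascoli, uniformly. Its limit is a nonzero element of $\ker\ell_\xi$.

Let $J$ be a left inverse of $P_n$. Every $v\in\ker\ell_\xi$ solves $v'=-iJP(\xi,0)v$. So $\ker\ell_\xi$ is a nonzero finite-dimensional complex space of smooth functions. As $\ell_\xi$ has constant coefficients, $d/dt$ maps this space into itself, and therefore has an eigenvector in it. That eigenvector is $e^{zt}a$ for some $z\in\mathbb C$ and $a\neq0$. But $\ell_\xi(e^{zt}a)=0$ means $P(i\xi,z)a=0$, contrary to $\mathbb C$-ellipticity. This proves (10).

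*Step 2: a half-space.* Let $w$ be $C^1$ with compact support in the closure of $\mathbb R^n_+=\{(x',t):t>0\}$. Let $\hat w(\xi,t)$ be its Fourier transform in $x'$, so that $\widehat{Pw}=\ell_\xi\hat w$.

For $\xi\ne0$, apply (10) with the unit vector $\xi/|\xi|$ to the functions $\tau\mapsto\hat w(\xi,(k+\tau)/|\xi|)$, where $k=0,1,2,\dots$. Squaring and summing over $k$ gives
$$|\xi|^2\int_0^\infty|\hat w(\xi,t)|^2\,dt\le C^2\int_0^\infty|\widehat{Pw}(\xi,t)|^2\,dt .$$
By Plancherel's theorem, $\|\partial_jw\|_{L^2(\mathbb R^n_+)}\le C\|Pw\|_{L^2(\mathbb R^n_+)}$ for $j<n$. Since $\partial_nw=J\big(Pw-\sum_{j<n}P_j\partial_jw\big)$, we conclude that
$$\|Dw\|_{L^2(\mathbb R^n_+)}\le C_1\|Pw\|_{L^2(\mathbb R^n_+)}. \tag{11}$$

*Step 3: the domain.* Fix $p\in\partial\Omega$. Choose orthonormal coordinates centred at $p$ in which $\Omega$ is locally $\{x_n>\phi(x')\}$, with $\phi(0)=0$ and $\nabla\phi(0)=0$. The operator $P$ is still $\mathbb C$-elliptic in these coordinates.

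Let $u$ be supported in a ball about $p$ so small that this description is valid and $|\nabla\phi|\le\varepsilon$ there. Put $w(x',t)=u(x',t+\phi(x'))$, extended by zero to the rest of $\mathbb R^n_+$. This change of variables preserves volume, and $|Dw-Du|\le\varepsilon|Du|$ at corresponding points. So (11) gives
$$(1-\varepsilon)\|Du\|\le C_1\|Pu\|+C_2\,\varepsilon\|Du\|,$$
with $C_1$ and $C_2$ independent of $\varepsilon$. Fixing $\varepsilon$ small, we obtain $\|Du\|\le C_p\|Pu\|$ for all $u$ supported near $p$. Near an interior point, the same estimate follows directly from (11).

Take a finite smooth partition of unity $(\chi_k)$ on $\overline\Omega$ subordinate to these neighbourhoods. For any $u\in C^1(\overline\Omega)$,
$$\|Du\|\le\sum_k\|D(\chi_ku)\|\lesssim\sum_k\|P(\chi_ku)\|\lesssim\|Pu\|+\|u\| .\qquad∎$$

**Proof of (3).** Take $P=\sqrt M\,D$, so that $\|Pu\|^2=(Du,MDu)$. Since $N$ is $C^1$, we have $|L_x(a)|\lesssim|a|^2$. Proposition 3, (2) and (6) give, in turn,
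$$\|u\|_1^2\lesssim(Du,MDu)+\|u\|^2\lesssim Q(u)+\|u\|_\partial^2+\|u\|^2\lesssim Q(u)+\|u\|\,\|u\|_1 .$$
Now use $\|u\|\,\|u\|_1\le\varepsilon\|u\|_1^2+(4\varepsilon)^{-1}\|u\|^2$ with $\varepsilon$ small, and absorb the first term on the left side. ∎

This completes the proof of the theorem.
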